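\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qed}{{\hfill$\square$}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\Zn}{\mathbb{Z}_{(n)}}
\newcommand{\asum}{\sideset{}{^*}\sum}

\begin{document}

\begin{center}
{\Large\bf A two-parameter family of congruences\\[4pt] on sums of central $q$-binomial coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
We extend the Liu--Petrov congruence on sums of central $q$-binomial coefficients to a family with two rational parameters, summed over any number of periods. Its simplest members are the congruences of Guo--Pan--Zhang, Guo and Liu--Petrov. The next members involve the partitions of Rogers--Ramanujan and Gordon, and one of them confirms a conjecture of Z.-W. Sun on $q$-Fibonacci numbers. We also obtain Dwork-type $q$-congruences, which include complete $q$-analogues of two congruences of Zhang and Pan modulo $p^{2r}$.

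\vskip 2mm
\noindent{\it MR Subject Classifications}: 11B65, 11A07, 05A10, 11P84

\section{Introduction}
Partial sums of central binomial coefficients satisfy unexpectedly strong congruences. A basic example, found by Sun and Tauraso \cite{st} in 2011, is
\begin{align}
\sum_{k=0}^{p-1}{2k\choose k}\equiv \left(\frac{p}{3}\right)\pmod{p^2}\label{a-1}
\end{align}
for primes $p\ge 5$, with the Legendre symbol on the right. In 2018, Zhang and Pan \cite{zp} extended it to
\begin{align}
\sum_{k=0}^{mp^r-1}\frac{1}{c^k}{2k\choose k}\equiv \left(\frac{c(c-4)}{p}\right)\sum_{k=0}^{mp^{r-1}-1}\frac{1}{c^k}{2k\choose k}\pmod{p^{2r}},\label{a-2}
\end{align}
where $p$ is an odd prime, $m,r\ge1$ and $c\in\{1,2,3\}$.

We write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$, $[n]_q=(1-q^n)/(1-q)$ and
\begin{align*}
{n\brack k}={n\brack k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}\qquad(0\le k\le n).
\end{align*}
Let $\Phi_n(q)$ be the $n$th cyclotomic polynomial, and let $\Zn$ be the ring of rational numbers with denominator coprime to $n$. If the two sides of a congruence contain powers of $q$ with exponents in $\Zn$, we first replace $q$ by $q^t$ on both sides, where $t$ is a common denominator coprime to $n$. The congruence then means that the modulus divides the reduced numerator of the difference.

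Liu and Petrov \cite{lp} proved a $q$-analogue of \eqref{a-1} that had been conjectured by Guo: for all $n\ge1$,
\begin{align}
\sum_{k=0}^{n-1}q^k{2k\brack k}\equiv \left(\frac{n}{3}\right)q^{\frac{n^2-1}{3}}\pmod{\Phi_n(q)^2}.\label{a-3}
\end{align}
Two congruences of similar shape are known for odd $n$. Guo \cite{guo} confirmed Tauraso's conjecture
\begin{align}
\sum_{k=0}^{n-1}\frac{q^k}{(-q;q)_k}{2k\brack k}\equiv (-1)^{\frac{n-1}{2}}q^{\frac{n^2-1}{4}}\pmod{\Phi_n(q)^2}.\label{a-4}
\end{align}
Guo, Pan and Zhang \cite{gpz} gave a $q$-analogue of the Rodriguez-Villegas congruences, which can be written as
\begin{align}
\sum_{k=0}^{n-1}\frac{(q^a;q)_k(q^{1-a};q)_k}{(q;q)_k^2}q^k\equiv(-1)^bq^{\binom{b+1}{2}+(a+b)\left(\frac{n-1}{2}-b\right)}\pmod{\Phi_n(q)^2},\label{a-5}
\end{align}
where $a\in\Zn$ and $b$ is the least nonnegative residue of $-a$ modulo $n$.

Less is known about longer sums. Guo and Zeng \cite{gzeng} treated the sum in \eqref{a-3} with $mn$ terms modulo $\Phi_n(q)$. Guo and Zudilin \cite[Section 4]{gz2} conjectured Dwork-type extensions of \eqref{a-3} and \eqref{a-4}, which are partial $q$-analogues of \eqref{a-2}. Pan and Sun \cite{ps} showed that $[3^r]_q^2$ divides the sum in \eqref{a-3} when $3^r\mid n$. In 2009, Sun \cite[Conjecture 4.2]{sun} conjectured that
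\begin{align}
\sum_{k=0}^{5^rm-1}q^{-2k(k+1)}{2k\brack k}F_{2k+1}(q)\equiv0\pmod{[5^r]_q^2},\label{a-6}
\end{align}
where $F_0(q)=0$, $F_1(q)=1$ and $F_{j+1}(q)=F_j(q)+q^jF_{j-1}(q)$ are Schur's $q$-Fibonacci numbers.

We shall show that \eqref{a-3}--\eqref{a-6} are all cases of one congruence. For rational numbers $a$ and $d$, put
\begin{align}
B_k(a,d;q)&=\sum_{j=0}^k\frac{(1-q^{2j+1})q^{\binom j2+d\binom{j+1}2}}{(q;q)_{k-j}(q;q)_{k+j+1}}\sum_{l=-j}^j(-1)^lq^{-d\binom l2-al},\label{a-7}\\
S_N(a,d;q)&=\sum_{k=0}^{N-1}q^k{2k\brack k}B_k(a,d;q).\notag
\end{align}
Replacing $l$ by $-l$ shows that both are unchanged under $a\to d-a$. Formula \eqref{a-7} defines a Bailey pair relative to $q$. The cases $(a,d)=(1,3)$ and $(1,2)$ occur in Andrews' work on mock theta functions \cite{andrews}, and pairs of this type were studied systematically by Lovejoy \cite{lovejoy}.

Our first result identifies the weights $B_k$. Let $d\ge2$ and $a$ be integers with $1\le a\le s=\lfloor d/2\rfloor$. For odd $d$, define
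\begin{align*}
G_k(a,d;q)=\sum q^{f_1+2f_2+\cdots+2kf_{2k}},
\end{align*}
where the sum is over nonnegative integers $f_1,\dots,f_{2k}$ such that $f_1\le a-1$ and $f_j+f_{j+1}\le s-1$ for $1\le j<2k$. Thus $G_k$ generates the partitions in Gordon's theorem \cite{gordon} for the modulus $d$ whose parts are at most $2k$. For even $d$, define $G_k$ by the same sum, with an extra factor $q^j/(1+q^j)$ for each $j\le k$ such that $f_{2j}=0$. In both cases $G_0=1$.

\begin{thm}\label{t-1}
For rational $a$, we have
\begin{align}
B_k(a,1;q)=\frac{(q^a;q)_k(q^{1-a};q)_k}{(q;q)_{2k}}.\label{a-8}
\end{align}
For integers $d\ge2$ and $1\le a\le s=\lfloor d/2\rfloor$, we have
\begin{align}
B_k(a,d;q)=q^{(s-1)k(k+1)}G_k(a,d;q^{-1}).\label{a-9}
\end{align}
In particular, $B_k(1,3;q)=1$ and $B_k(1,2;q)=1/(-q;q)_k$.
\end{thm}

For odd $d$, \eqref{a-9} is a finite form of Gordon's theorem; see \cite{warnaar} for others. The main result of this paper is the following.

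\begin{thm}\label{t-2}
Let $m,n$ be positive integers and $a,d\in\Zn$. If $n$ is even, assume that $d$ has odd numerator. Then
\begin{align}
S_{mn}(a,d;q)\equiv\sum_{\substack{0\le b\le n-1\\ a+bd\equiv0\ ({\rm mod}\ n)}}\varepsilon_b\,q^{\nu_b}S_m(a_b,d;q^{n^2})\pmod{\Phi_n(q)^2},\label{a-10}
\end{align}
where
\begin{align*}
a_b=\frac{a+bd}{n},\qquad \nu_b=d\binom{b+1}{2}+a_b\left(\binom n2-nb\right),
\end{align*}
and $\varepsilon_b$ is $(-1)^b$ for odd $n$ and $(-1)^{b+a_b}$ for even $n$. In the latter case, the parity of $a_b$ is that of its numerator.
\end{thm}

For $d\ne0$ the exponent can also be written as
\begin{align}
\nu_b=\frac{n^2a_b(d-a_b)-a(d-a)}{2d}.\label{a-11}
\end{align}
Note that $S_1=1$. Hence, for $m=1$, the cases $(a,d)=(1,3)$, $(a,d)=(1,2)$ and $d=1$ are \eqref{a-3}, \eqref{a-4} and \eqref{a-5}. None of these is used in the proof. For general $m$, the case $(1,3)$ reads
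\begin{align}
\sum_{k=0}^{mn-1}q^k{2k\brack k}\equiv\left(\frac n3\right)q^{\frac{n^2-1}{3}}\sum_{k=0}^{m-1}q^{n^2k}{2k\brack k}_{q^{n^2}}\pmod{\Phi_n(q)^2}.\label{a-12}
\end{align}
The base $q^{n^2}$ is familiar from Straub's congruences for $q$-Ap\'ery numbers \cite{straub}. At the end of Section 3 we show that the parity hypothesis of Theorem \ref{t-2} cannot be dropped for any even $n$, and that the exponent $2$ cannot be raised for any $n\ge2$.

Combining the two theorems gives an analogue of \eqref{a-3} for every modulus $d$.

\begin{thm}\label{t-3}
Let $d\ge2$ and $1\le a\le s=\lfloor d/2\rfloor$ be integers, and let $m,n\ge1$.

{\rm(i)} Suppose that $\gcd(n,d)=1$, and define $a'$ by $na'\equiv a\pmod d$ and $0<a'<d$. Then, modulo $\Phi_n(q)^2$,
\begin{align*}
\sum_{k=0}^{n-1}q^{-sk(k+1)}{2k\brack k}G_k(a,d;q)\equiv(-1)^{\frac{na'-a}{d}+(n-1)a'}q^{\frac{a(d-a)-n^2a'(d-a')}{2d}}.
\end{align*}

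{\rm(ii)} Suppose that $\gcd(n,d)$ is odd and does not divide $a$. Then
\begin{align*}
\sum_{k=0}^{mn-1}q^{-sk(k+1)}{2k\brack k}G_k(a,d;q)\equiv0\pmod{\Phi_n(q)^2}.
\end{align*}
In particular, Sun's conjecture \eqref{a-6} is true.
\end{thm}

For example, $G_k(1,5;q)=F_{2k+1}(q)$, and so, modulo $\Phi_n(q)^2$,
\begin{align*}
\sum_{k=0}^{n-1}q^{-2k(k+1)}{2k\brack k}F_{2k+1}(q)\equiv
\begin{cases}
0&\text{if $n\equiv0\pmod5$},\\
\pm q^{(2-2n^2)/5}&\text{if $n\equiv\pm1\pmod5$},\\
\pm q^{(2-3n^2)/5}&\text{if $n\equiv\pm2\pmod5$}.
\end{cases}
\end{align*}
This is a $q$-analogue of Sun's evaluation of $\sum_{k=0}^{p-1}\binom{2k}{k}F_{2k+1}(1)$ modulo $p^2$ \cite[Theorem 1.1]{sun}.

Theorem \ref{t-2} also leads to a Dwork-type congruence in which every cyclotomic factor is squared.

\begin{thm}\label{t-4}
Let $n>1$ be odd, $m,r\ge1$ and $a,d\in\Zn$, with $d$ invertible in $\Zn$. Let $b$ be the least nonnegative residue of $-a/d$ modulo $n$. Put $a'=(a+bd)/n$ and $\widetilde S_N(a;q)=q^{\frac{a(d-a)}{2d}}S_N(a,d;q)$. Then, modulo $\prod_{j=1}^r\Phi_{n^j}(q)^2$,
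\begin{align*}
\widetilde S_{mn^r}(a;q)\equiv(-1)^b\left(\frac{1+n}{2}\widetilde S_{mn^{r-1}}(a';q^n)+\frac{1-n}{2}\widetilde S_{mn^{r-1}}(a';q^{-n})\right).
\end{align*}
\end{thm}

For $(a,d)=(1,3)$ and $(1,2)$ we have $a'\in\{a,d-a\}$, and $(-1)^b$ equals $\left(\frac n3\right)$ and $(-1)^{(n-1)/2}$, respectively. Since $\Phi_{p^j}(1)=p$, taking $n=p$ and $q\to1$ gives the cases $c=1,2$ of \eqref{a-2} with the full modulus $p^{2r}$. (For $c=1$ and $p=3$, use \eqref{a-12} instead.)

Finally, the double sum congruence \cite[Theorem 1.3]{lp} extends to the whole family.

\begin{thm}\label{t-5}
Under the hypotheses of Theorem \ref{t-2}, and with $b$ running over the same range as in \eqref{a-10}, we have
\begin{align*}
\sum_{i=0}^{n-1}\sum_{j=0}^{n-1}q^{j^2+i+j}{i+j\brack i}^2B_{i+j}(a,d;q)\equiv\sum_b\varepsilon_b\,q^{\nu_b}\pmod{\Phi_n(q)^2}.
\end{align*}
\end{thm}

In Section 2 we express $B_k$ and $S_N$ through a linear functional and prove Theorem \ref{t-1}. In Section 3 we expand this functional at a root of unity and deduce Theorem \ref{t-2}. The remaining theorems are derived in Section 4.

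\section{Proof of Theorem \ref{t-1}}
Fix rational $a,d$ with common denominator $t$, and let $K=\mathbb{Q}(q^{1/t})$. Define a $K$-linear map $\lambda:K[x,x^{-1}]\to K$ by
\begin{align}
\lambda(x^j)=\lambda(x^{-1-j})=P_j:=(-1)^jq^{d\binom{j+1}2}\sum_{l=-j}^j(-1)^lq^{-d\binom l2-al}\qquad(j\ge0),\label{b-1}
\end{align}
and put
\begin{align*}
T_N(x)=\frac{(qx;q)_{N-1}(q/x;q)_{N-1}}{(q;q)_{N-1}^2}.
\end{align*}

\begin{lem}\label{l-1}
Let $g\in K[x,x^{-1}]$.

{\rm(i)} If $g(x)=g(1/x)$, then $\lambda\big((x^{-1}-1)g(x)\big)=0$.

{\rm(ii)} If $g(x)=g(q^d/x)$, then $\lambda(g)=g(q^a)$.

{\rm(iii)} $B_k(a,d;q)=\lambda\big((x;q)_k(q/x;q)_k\big)/(q;q)_{2k}$.

{\rm(iv)} $S_N(a,d;q)=\lambda(T_N)$.
\end{lem}

\pf By \eqref{b-1}, $\lambda(g(x))=\lambda(x^{-1}g(1/x))$ for all $g$. This gives (i).

The Laurent polynomials in (ii) are spanned by $1$ and $x^j+q^{dj}x^{-j}$ for $j\ge1$. We have $\lambda(1)=1$. In $P_j+q^{dj}P_{j-1}$ only the terms $l=\pm j$ survive, and so
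\begin{align*}
\lambda(x^j+q^{dj}x^{-j})=P_j+q^{dj}P_{j-1}=q^{aj}+q^{(d-a)j}.
\end{align*}
This proves (ii).

The $q$-binomial theorem gives
\begin{align*}
\frac{(x;q)_k(q/x;q)_k}{(q;q)_{2k}}=\sum_{j=-k}^k\frac{(-1)^jq^{\binom j2}x^j}{(q;q)_{k-j}(q;q)_{k+j}}.
\end{align*}
For $0\le j\le k$, the coefficients of $x^j$ and $x^{-1-j}$ add up to
\begin{align*}
(-1)^jq^{\binom j2}\frac{(1-q^{k+j+1})-q^{2j+1}(1-q^{k-j})}{(q;q)_{k-j}(q;q)_{k+j+1}}
=\frac{(-1)^jq^{\binom j2}(1-q^{2j+1})}{(q;q)_{k-j}(q;q)_{k+j+1}}.
\end{align*}
Comparing with \eqref{a-7}, we get (iii).

For $k\ge1$, let $R(x)=(qx;q)_{k-1}(q/x;q)_{k-1}=R(1/x)$. Then
\begin{align*}
T_{k+1}(x)-T_k(x)&=\frac{q^k}{(q;q)_k^2}R(x)(1-x)(1-x^{-1}),\\
(x;q)_k(q/x;q)_k&=R(x)(1-x)(1-x^{-1})+(1-q^k)(x^{-1}-1)R(x).
\end{align*}
By (i) and (iii), $\lambda(T_{k+1}-T_k)=q^k{2k\brack k}B_k(a,d;q)$. Since $T_1=1$, summing over $k$ gives (iv).
\qed

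The identity \eqref{a-8} follows at once from (ii) and (iii), because $(x;q)_k(q/x;q)_k$ is invariant under $x\to q/x$.

We turn to \eqref{a-9}. For integers $c$, let
\begin{align*}
U_{k,c}(x)=\frac{(q^{-k-c}x;q)_{2k}}{x^k(q;q)_{2k}}\quad(k\ge0),\qquad
V_{k,c}(x)=\frac{(q^{-k-c}x;q)_{2k-1}}{x^k(q;q)_{2k-1}}\quad(k\ge1).
\end{align*}
Taking out the common factors, we find that for $k\ge1$,
\begin{align}
U_{k,c}-q^{2k}U_{k,c+1}=V_{k,c},\qquad V_{k,c-1}-V_{k,c}=q^{-k-c}U_{k-1,c}.\label{b-2}
\end{align}
Let $\delta_j=1$ for $j\ge a$ and $\delta_j=0$ for $j<a$, and put
\begin{align*}
X_k(c)=\lambda(U_{k,c})-\delta_{k+c}U_{k,c}(q^a),\qquad
Y_k(c)=\lambda(V_{k,c})-\delta_{k+c}V_{k,c}(q^a).
\end{align*}
In the first relation of \eqref{b-2}, the three values of $\delta$ agree unless $k+c+1=a$, and then $U_{k,c+1}(q^a)=0$. In the second they agree unless $k+c=a$, and then $V_{k,c}(q^a)=0$. Therefore
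\begin{align}
X_k(c)-q^{2k}X_k(c+1)=Y_k(c),\qquad Y_k(c-1)-Y_k(c)=q^{-k-c}X_{k-1}(c).\label{b-3}
\end{align}

Next we determine the boundary values. Clearly $X_0(c)=1-\delta_c$. Since $U_{k,0}(q^a)=0$ for $k\ge a$, Lemma \ref{l-1}(iii) gives
\begin{align}
B_k(a,d;q)=(-1)^kq^{\binom{k+1}2}X_k(0).\label{b-4}
\end{align}
Moreover,
\begin{align*}
V_{k,-1}(x)=\frac{x^{-1}-1}{(q;q)_{2k-1}}\prod_{j=1}^{k-1}\left(x+x^{-1}-q^j-q^{-j}\right).
\end{align*}
This is annihilated by $\lambda$, by Lemma \ref{l-1}(i), and it vanishes at $q^a$ if $k-1\ge a$. Hence $Y_k(-1)=0$.

For the other boundary, observe that $x^{-1}(1-q^{-j}x)(1-q^{j-d}x)$ is invariant under $x\to q^d/x$. Let $k\ge1$. There are two cases.

{\bf Case 1}\quad $d=2s+1$. Here $U_{k,s}$ is a constant multiple of the product of these invariant factors over $s-k+1\le j\le s$. As $\delta_{k+s}=1$, Lemma \ref{l-1}(ii) gives $X_k(s)=0$. By \eqref{b-3}, $X_k(s-1)=Y_k(s-1)$.

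{\bf Case 2}\quad $d=2s$. Now
\begin{align*}
U_{k,s-1}+q^kU_{k,s}=\frac{(1+q^k)(1-q^{-s}x)(q^{1-k-s}x;q)_{2k-1}}{x^k(q;q)_{2k}}
\end{align*}
is a constant multiple of the product of the invariant factors over $s-k+1\le j\le s$. As $\delta_{k+s-1}=\delta_{k+s}=1$, we get $X_k(s-1)+q^kX_k(s)=0$. By \eqref{b-3}, $X_k(s-1)=Y_k(s-1)/(1+q^k)$.

Let $\omega_k(i)=1/(1+q^k)$ if $d$ is even and $i=s-1$, and let $\omega_k(i)=1$ otherwise. Solving \eqref{b-3} with these boundary values gives, for $0\le c\le s-1$,
\begin{align*}
X_k(c)=\sum_{i=c}^{s-1}\omega_k(i)q^{2k(i-c)}Y_k(i),\qquad Y_k(c)=-\sum_{i=0}^{c}q^{-k-i}X_{k-1}(i).
\end{align*}
Iterating and using \eqref{b-4}, we obtain
\begin{align}
B_k(a,d;q)=\sum\prod_{j=1}^k\omega_j(i_j)q^{2j(i_j-c_j)-c_{j-1}},\label{b-5}
\end{align}
where the sum is over the alternating sequences
\begin{align*}
c_0\le i_1\ge c_1\le i_2\ge\cdots\le i_k\ge c_k=0
\end{align*}
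in $\{0,\dots,s-1\}$ with $c_0\le a-1$. (At $q=1$, the passage from a path recurrence to alternating sequences is the reciprocity of Cigler and Krattenthaler \cite{ck}.)

Finally, put $f_{2j-1}=c_{j-1}$ and $f_{2j}=s-1-i_j$. The conditions become those defining $G_k$, and $i_j=s-1$ means $f_{2j}=0$. The exponent of $q$ in \eqref{b-5} becomes $(s-1)k(k+1)-\sum_jjf_j$. This is \eqref{a-9}.
\qed

\section{Proof of Theorem \ref{t-2}}
As in the $q$-microscope of Guo and Zudilin \cite{gz1}, we work near a primitive $n$th root of unity $\zeta$. For $y\in\Zn$, the power $\zeta^y$ is defined by the residue of $y$ modulo $n$. We embed $K$ in $\mathbb{C}((h))$ by
\begin{align}
q^y=\zeta^ye^{yh}.\label{c-1}
\end{align}
A congruence modulo $\Phi_n(q)^2$ holds if and only if its two sides differ by $O(h^2)$ for every such $\zeta$.

Let $(u_b)_{b\ge0}$ be a sequence in $\mathbb{C}((h))$ with poles of bounded order. We use its Abel sum
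\begin{align*}
\asum_{b\ge0}u_b=\lim_{z\to1^-}\sum_{b\ge0}u_bz^b,
\end{align*}
where the sum and the limit are taken separately for each coefficient of $h$. Call the sequence {\it admissible} if, for each $0\le b<n$, every coefficient of $u_{b+nc}$ is $(-1)^c$ times a polynomial in $c$. In this case each coefficient of $\sum_cu_{b+nc}z^{nc}$ is a rational function whose denominator is a power of $1+z^n$. So the Abel sum exists and can be computed one residue class at a time. Admissible sequences form a vector space over $\mathbb{C}((h))$. On this space the Abel sum is linear and satisfies
\begin{align}
\asum_{b\ge0}(u_b-u_{b+M})=u_0+\cdots+u_{M-1}.\label{c-2}
\end{align}

The following lemma is the key step. It is in the spirit of the expansions of partial theta functions at roots of unity by Lawrence and Zagier \cite{lz}. Put
\begin{align*}
x_b=q^{a+bd},\qquad w_b=(-1)^bq^{-ab-d\binom b2}.
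\end{align*}

\begin{lem}\label{l-2}
Under the hypotheses of Theorem \ref{t-2}, for every $g\in K[x,x^{-1}]$ we have
\begin{align}
\lambda(g)=\asum_{b\ge0}w_b\left(g(x_b)+x_b^{-1}g(x_b^{-1})\right),\label{c-3}
\end{align}
and the sequence being summed is admissible.
\end{lem}

\pf We have $\zeta^{d\binom n2}=1$ for odd $n$. For even $n$ we have $\zeta^{d\binom n2}=-1$, since $d$ has odd numerator. In both cases
\begin{align}
w_{b+n}\big|_{h=0}=(-1)^n\zeta^{-d\binom n2}\,w_b\big|_{h=0}=-w_b\big|_{h=0}.\label{c-4}
\end{align}
For $j\in\mathbb{Z}$, let
\begin{align*}
u_b^{(j)}=w_bx_b^j=(-1)^bq^{d\binom{j+1}2-d\binom{b-j}2-a(b-j)}.
\end{align*}
The exponent is a polynomial in $b$, and $x_b|_{h=0}$ has period $n$. Hence this sequence is admissible by \eqref{c-1} and \eqref{c-4}. For $j\ge0$, the displayed formula shows that $u_b^{(-1-j)}=-u_{b+2j+1}^{(j)}$. By \eqref{c-2},
\begin{align*}
\asum_{b\ge0}\left(u_b^{(j)}+u_b^{(-1-j)}\right)=\sum_{b=0}^{2j}u_b^{(j)}=P_j.
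\end{align*}
This is \eqref{c-3} for $g=x^j$ and for $g=x^{-1-j}$. The general case follows by linearity.
\qed

\begin{lem}\label{l-3}
Let $\tau_m(y)=\prod_{j=1}^{m-1}(1-y^2/j^2)$. For $y\in\Zn$,
\begin{align*}
T_{mn}(q^y)=
\begin{cases}
O(h^2)&\text{if $y\not\equiv0\pmod n$},\\
\tau_m(y/n)+O(h^2)&\text{if $y\equiv0\pmod n$}.
\end{cases}
\end{align*}
\end{lem}

\pf The denominator $(q;q)_{mn-1}^2$ has order exactly $2m-2$ in $h$. If $y\not\equiv0\pmod n$, then each of $(q^{1+y};q)_{mn-1}$ and $(q^{1-y};q)_{mn-1}$ has $m$ factors that vanish at $h=0$. This proves the first case. In the second case, write
\begin{align*}
T_{mn}(q^y)=\prod_{j=1}^{mn-1}\left(1-\frac{q^y+q^{-y}-2}{q^j+q^{-j}-2}\right).
\end{align*}
Here $q^y+q^{-y}-2=y^2h^2+O(h^4)$. So the $j$th factor is $1+O(h^2)$ if $n\nmid j$, and is $1-y^2/j^2+O(h^2)$ if $n\mid j$.
\qed

Since $T_N(x)=T_N(1/x)$, Lemmas \ref{l-1}(iv) and \ref{l-2} give
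\begin{align}
S_{mn}(a,d;q)=\sum_{b=0}^{n-1}\ \asum_{c\ge0}w_{b+nc}\left(1+x_{b+nc}^{-1}\right)T_{mn}(x_{b+nc}).\label{c-5}
\end{align}
By Lemma \ref{l-3}, the inner sum is $O(h^2)$ unless $a+bd\equiv0\pmod n$.

Suppose that $a+bd=na_b$ with $a_b\in\Zn$. Then $x_{b+nc}=e^{yh}$ with $y=n(a_b+cd)$, and so
\begin{align}
\left(1+x_{b+nc}^{-1}\right)T_{mn}(x_{b+nc})=2e^{-yh/2}\tau_m(a_b+cd)+O(h^2).\label{c-6}
\end{align}
Let $\phi(a,b)=(db^2+2ab+a)/2$. By \eqref{c-4} and $a\equiv-bd\pmod n$,
\begin{align*}
w_{b+nc}\,e^{-yh/2}=(-1)^{b+c}\zeta^{d\binom{b+1}2}e^{-\phi(a,b+nc)h}.
\end{align*}
Substituting $a=na_b-bd$, we find that
\begin{align*}
\phi(a,b+nc)=n^2\phi(a_b,c)-\nu_b.
\end{align*}
Furthermore, $\zeta^{a_b\binom n2}$ is $1$ for odd $n$ and $(-1)^{a_b}$ for even $n$. Thus $(-1)^b\zeta^{d\binom{b+1}2}=\varepsilon_b\zeta^{\nu_b}$, and
\begin{align}
w_{b+nc}\,e^{-yh/2}=\varepsilon_b\,q^{\nu_b}(-1)^ce^{-\phi(a_b,c)n^2h}.\label{c-7}
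\end{align}

Define the power series
\begin{align*}
A_m(a;h)=2\asum_{c\ge0}(-1)^ce^{-\phi(a,c)h}\tau_m(a+cd).
\end{align*}
From \eqref{c-5}--\eqref{c-7} we get
\begin{align}
S_{mn}(a,d;q)=\sum_{\substack{0\le b\le n-1\\ a+bd\equiv0\ ({\rm mod}\ n)}}\varepsilon_b\,q^{\nu_b}A_m(a_b;n^2h)+O(h^2).\label{c-8}
\end{align}
For $n=1$, this says that $S_m(a,d;e^h)=A_m(a;h)+O(h^2)$ for all rational $a$ and $d$. Replacing $a$ by $a_b$ and $h$ by $n^2h$ gives
\begin{align*}
A_m(a_b;n^2h)=S_m(a_b,d;q^{n^2})+O(h^2).
\end{align*}
Inserting this into \eqref{c-8} proves \eqref{a-10}.
\qed

\noindent{\bf Remark 1.} The parity hypothesis is needed for every even $n$. Take $a=d=0$. Then $P_j=1$, so that $\lambda(g)=g(1)$ and $S_N=T_N(1)=1$. The right-hand side of \eqref{a-10}, however, would be $\sum_{b=0}^{n-1}(-1)^b=0$. Another counterexample is $S_2(1,2;q)=1+q$, for which the right-hand side would be an empty sum.

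\medskip
\noindent{\bf Remark 2.} For no $n\ge2$ does Theorem \ref{t-2} hold modulo $\Phi_n(q)^3$. Take $m=d=1$ and $a=nc$ with $c\in\mathbb{Z}$. The right-hand side of \eqref{a-10} is $e^{c\binom n2h}$, in which $c^2h^2$ has coefficient $n^2(n-1)^2/8$. By \eqref{a-8}, the left-hand side is
\begin{align*}
1+\sum_{k=1}^{n-1}\frac{q^k(1-e^{nch})(1-q^ke^{-nch})}{(1-q^k)^2}+O(h^3).
\end{align*}
Its coefficient of $h^2$ is a polynomial in $c$ of degree at most two, in which $c^2$ has coefficient
\begin{align*}
-\frac{n^2}{2}\sum_{k=1}^{n-1}\frac{\zeta^k(1+\zeta^k)}{(1-\zeta^k)^2}=\frac{n^2(n-1)(n-2)}{12}.
\end{align*}
Here we used the classical sums $\sum_k\zeta^k/(1-\zeta^k)=(1-n)/2$ and $\sum_k\zeta^k/(1-\zeta^k)^2=(1-n^2)/12$. The two coefficients differ by $n^2(n^2-1)/24\ne0$. So the congruence fails modulo $\Phi_n(q)^3$ for all but at most two values of $c$. This concerns the family as a whole; we do not claim that the exponent is exact for each pair $(a,d)$.

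\section{Proofs of Theorems \ref{t-3}--\ref{t-5}}
\noindent{\it Proof of Theorem \ref{t-3}.}
By \eqref{a-9} and ${2k\brack k}_{q^{-1}}=q^{-k^2}{2k\brack k}$,
\begin{align*}
S_N(a,d;q^{-1})=\sum_{k=0}^{N-1}q^{-sk(k+1)}{2k\brack k}G_k(a,d;q).
\end{align*}
Congruences modulo $\Phi_n(q)^2$ are preserved by $q\to q^{-1}$. In both parts $n$ and $d$ are not both even, so Theorem \ref{t-2} applies. In (i), the only index in \eqref{a-10} is $b=(na'-a)/d$, for which $a_b=a'$. The claim then follows from \eqref{a-11}. In (ii), the sum in \eqref{a-10} is empty.

The recurrence for $F_j(q)$ shows that $F_{L+1}(q)$ generates the partitions whose parts lie in $\{2,\dots,L\}$ and differ by at least $2$. Hence $F_{2k+1}(q)=G_k(1,5;q)$. Since $[5^r]_q=\prod_{j=1}^r\Phi_{5^j}(q)$, part (ii) with $n=5,5^2,\dots,5^r$ gives \eqref{a-6}.
\qed

\noindent{\it Proof of Theorem \ref{t-4}.}
By \eqref{a-11}, when $n$ is odd and $d$ is invertible in $\Zn$, Theorem \ref{t-2} takes the form
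\begin{align}
\widetilde S_{mn}(a;q)\equiv(-1)^b\widetilde S_m(a';q^{n^2})\pmod{\Phi_n(q)^2}.\label{d-1}
\end{align}
Fix $1\le j\le r$ and put $M=n^{j-1}$. Let $b'$ be the least nonnegative residue of $-a'/d$ modulo $M$, and let $a''=(a'+b'd)/M$. Then
\begin{align*}
a''=\frac{a+(b+nb')d}{nM},\qquad0\le b+nb'<nM.
\end{align*}
By \eqref{c-8} with $n=1$, the series $H(h)=\widetilde S_{mn^{r-j}}(a'';e^h)$ has no pole at $h=0$.

Make the substitution \eqref{c-1} with $\zeta$ of order $nM$. Then $q^{\pm n}=\zeta^{\pm n}e^{\pm nh}$, and $\zeta^{\pm n}$ has order $M$. Applying \eqref{d-1} with $nM$ and with $M$ in place of $n$, we obtain
\begin{align*}
\widetilde S_{mn^r}(a;q)&=(-1)^{b+b'}\left(H(0)+n^2M^2H'(0)h\right)+O(h^2),\\
\widetilde S_{mn^{r-1}}(a';q^{\pm n})&=(-1)^{b'}\left(H(0)\pm nM^2H'(0)h\right)+O(h^2).
\end{align*}
The numbers $(1+n)/2$ and $(1-n)/2$ have sum $1$ and difference $n$. So the required congruence holds modulo $\Phi_{n^j}(q)^2$. These moduli are pairwise coprime for $1\le j\le r$, and the theorem follows.
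\qed

\noindent{\it Proof of Theorem \ref{t-5}.}
We first show that $B_k(a,d;q)$ has no pole at $h=0$. For $y\in\Zn$, the product $(q^y;q)_k(q^{1-y};q)_k$ is a unit times $(q^{y-k};q)_{2k}$. It therefore has order at least $\lfloor2k/n\rfloor$ in $h$, which is the order of $(q;q)_{2k}$. The claim now follows from Lemmas \ref{l-1}(iii) and \ref{l-2}.

The rest is the argument of \cite[Section 4]{lp}. If $i,j<n\le i+j$, then $\Phi_n(q)$ divides ${i+j\brack i}$, so these terms vanish modulo $\Phi_n(q)^2$. Group the other terms by $k=i+j$. By the $q$-Chu--Vandermonde sum $\sum_{j=0}^kq^{j^2}{k\brack j}^2={2k\brack k}$, they add up to $S_n(a,d;q)$. Theorem \ref{t-2} with $m=1$ completes the proof.
\qed

\end{document}
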